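\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\H{\mathcal{H}}
\def\bq{\mathbf{q}}
\def\hW{\widehat{W}}
\def\hH{\widehat{\mathcal H}}
\def\hm{\widehat{m}}

\begin{document}

\title{A basis for every Hecke algebra with independent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang attached a Hecke algebra $\H(\bq)$ to a Coxeter system $(W,S)$ and an unrestricted family $\bq=(q_s:s\in S)$ of parameters in a field. He found a basis in the simply laced case and asked for one in general. We answer this question for all Coxeter systems, all fields, and all parameters. Once the generators equal to $1$ have been removed, a basis is formed by the elements $T_w$ for which the reduced expressions of $w$ avoid an explicit list of alternating words. The list depends only on the Coxeter diagram and on which parameters vanish. As applications we describe the parabolic subalgebras of $\H(\bq)$ and decide when $\H(\bq)$ is finite dimensional.
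\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. In the Iwahori--Hecke algebra of $(W,S)$, conjugate generators are given the same parameter, and there is a basis indexed by $W$. Huang~\cite{Huang} studied the algebra that one gets by dropping this restriction on the parameters.

\begin{definition}[Huang~\cite{Huang}]
Fix a field $\FF$ and a family $\bq=(q_s:s\in S)\in\FF^S$. The \emph{Hecke algebra with independent parameters} $\H(\bq)=\H_S(\bq)$ is the unital $\FF$-algebra with generators $T_s$ ($s\in S$), subject to
\begin{itemize}
\item $(T_s-1)(T_s+q_s)=0$ for each $s\in S$,
\item $(T_sT_t\cdots)_{m_{st}}=(T_tT_s\cdots)_{m_{st}}$ whenever $s\ne t$ and $m_{st}<\infty$.
\end{itemize}
The symbol $(ab\cdots)_j$ stands for the product of $j$ factors that alternate between $a$ and $b$, starting with $a$.
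\end{definition}

For $w\in W$ let $T_w$ be the product of the generators along a reduced expression of $w$. These elements span $\H(\bq)$, but they are linearly dependent as soon as $q_s\ne q_t$ for some odd $m_{st}$~\cite[Theorem~1.2]{Huang}. (For us $\infty$ is neither odd nor even.) Part of the dependence is easily removed. Let $R$ be the set of all $r\in S$ that are joined, in the Coxeter diagram, to a vertex with a different parameter by a path with odd edge weights and nonzero parameters. Then $T_r=1$ for all $r\in R$, and $\H_S(\bq)\cong\H_{S\setminus R}(\bq)$~\cite[Theorem~3.2]{Huang}. The latter algebra is \emph{collapse-free}: two nonzero parameters at the ends of an odd edge are always equal. So nothing is lost by considering only collapse-free algebras.

The main structural result of~\cite{Huang} is a basis for $\H(\bq)$ when $(W,S)$ is simply laced, that is, when all $m_{st}\le3$~\cite[Theorem~4.3]{Huang}. Rank two is also settled there~\cite[Lemma~3.3]{Huang}, and the general case is posed as a problem~\cite[\S8.1]{Huang}. The sequel~\cite{Huang2} gives a dimension formula and develops the representation theory, again for simply laced systems. We know of no earlier solution to the general problem. To state ours, put
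\[
Z:=\{s\in S:q_s=0\}\quad\text{and}\quad N:=\{t\in S:q_t\ne0\}.
\]

\begin{definition}\label{def:dom}
Let $s\in Z$ and $t\in N$. We say that $s$ \emph{dominates} $t$, and that $\{s,t\}$ is a \emph{dominating pair}, if $m_{st}<\infty$ and there is a sequence $t_0,t_1,\ldots,t_k=t$ in $N$, with $k\ge0$, such that
\begin{itemize}
\item $m_{st_0}$ is odd,
\item $m_{t_it_{i+1}}$ is odd and $m_{st_i}\le3$ for $0\le i<k$.
\end{itemize}
The \emph{forbidden words} are $(st)^{\lfloor m_{st}/2\rfloor}$ and $(ts)^{\lfloor m_{st}/2\rfloor}$ for all dominating pairs $\{s,t\}$. Let $W(\bq)$ be the set of all $w\in W$ such that no reduced expression of $w$ contains a forbidden word as a consecutive subword.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(W,S)$ be any Coxeter system and let $\H(\bq)$ be collapse-free. Then $\{T_w:w\in W(\bq)\}$ is a basis for $\H(\bq)$.
\end{theorem}

In particular, the dimension of a collapse-free $\H(\bq)$ is determined by $(W,S)$ and the set $Z$. It depends neither on the field nor on the values of the nonzero parameters.

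In the simply laced case, $s\in Z$ dominates exactly the vertices of the connected components of $N$ adjacent to $s$, and Theorem~\ref{thm:main} is Huang's theorem. In that case the generators indexed by $Z$ commute with those indexed by $N$, and Huang's construction rests on this fact. In general they do not commute. Moreover, an odd edge can force a new relation on an edge of even weight $m_{st}\geq4$.

\begin{example}\label{ex:triangle}
Let $S=\{s,t,r\}$ with $m_{st}=4$ and $m_{tr}=m_{sr}=3$, so that $W$ is infinite. Take $q_s=0$ and $q_t=q_r\ne0$. Then $s$ dominates $r$, and hence also $t$. The forbidden words are $sr$, $rs$, $stst$, and $tsts$. The set $W(\bq)$ consists of the six elements of $\langle t,r\rangle$, the nine elements $gsh$ with $g\in\{1,t,rt\}$ and $h\in\{1,t,tr\}$, and the element $sts$. Thus $\dim\H(\bq)=16$.
\end{example}

The proof of Theorem~\ref{thm:main} takes place in a second Coxeter system $(\hW,S)$, whose Coxeter matrix is
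\begin{equation}\label{eq:mhat}
\hm_{st}:=\begin{cases}
m_{st}-1, & \text{if $m_{st}$ is odd and exactly one of $s,t$ lies in $Z$},\\
m_{st}, & \text{otherwise}.
\end{cases}
\end{equation}
This system also governs finite dimensionality. By a \emph{mixed path} we mean an induced subdiagram
\begin{equation}\label{eq:path}
\xymatrix @C=16pt{
s_p \ar@{-}[r] & \cdots \ar@{-}[r] & s_2 \ar@{-}[r] & s_1 \ar@{-}[r]^{2k} & t_1 \ar@{-}[r] & t_2 \ar@{-}[r] & \cdots \ar@{-}[r] & t_n
}
\end{equation}
of the Coxeter diagram of $(\hW,S)$ in which $p,n\ge1$, $2\le k<\infty$, all $s_i$ lie in $Z$, all $t_j$ lie in $N$, and the unmarked edges have weight $3$. Delete every $s_i$ with $i\ge2$ that dominates $t_1$, and every $t_j$ with $j\ge2$ that is dominated by $s_1$. The connected component of what remains that contains $s_1$ and $t_1$ is the \emph{core} of the path. The following result extends~\cite[Corollary~4.4(i)]{Huang} to all Coxeter systems.

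\begin{theorem}\label{thm:finite}
A collapse-free $\H(\bq)$ is finite dimensional if and only if each connected component of the Coxeter diagram of $(\hW,S)$ is of finite type or is a mixed path whose core is of finite type.
\end{theorem}

We present $\H(\bq)$ as the quotient of an ordinary Hecke algebra of $\hW$ by one element for each dominating pair. Two known constructions have this shape. Halverson and Ram~\cite{HR} obtained the $q$-rook monoid algebra in this way from a Hecke algebra of type $B$; see Example~\ref{ex:rook}. The generalized Temperley--Lieb algebras of Fan~\cite{Fan} and Graham~\cite{Graham} arise by imposing a relation on every edge of finite weight, and they have bases indexed by the fully commutative elements~\cite{Stembridge}. In our quotient some braid relations survive while some commuting pairs are forbidden, so two relations can overlap in elements of unbounded length. We resolve all overlaps, in the spirit of Bergman's diamond lemma~\cite{Bergman}, by an induction that uses both ends of a reduced expression.

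Section~\ref{sec:pre} collects the facts on Coxeter groups that we need, and Section~\ref{sec:dom} gives the presentation. The combinatorial part of the proof is in Section~\ref{sec:good}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:basis} and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}. Section~\ref{sec:future} contains remarks and open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with length function $\ell$. \emph{Throughout the paper a dot marks a product in which lengths add.} Thus $w=u\cdot x\cdot v$ means that $w=uxv$ and $\ell(w)=\ell(u)+\ell(x)+\ell(v)$. We then call $u$ a \emph{prefix}, $x$ a \emph{factor}, and $v$ a \emph{suffix} of $w$. A generator is a \emph{left} (\emph{right}) \emph{descent} of $w$ if it is a prefix (suffix) of $w$. For $Q\subseteq S$ we write $W_Q:=\langle Q\rangle$, and $w_Q$ is the longest element of $W_Q$ when this group is finite. An element is \emph{$Q$-minimal} if it has no right descent in $Q$. We use the following standard facts~\cite{BB,Humphreys}.

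\begin{itemize}
\item \emph{Word property.} A word is reduced if and only if no sequence of braid moves turns it into a word with two equal adjacent letters. Any two reduced expressions of an element are related by braid moves.
\item \emph{Exchange property.} If $r$ is a right descent of $w$, then a reduced expression of $wr$ arises from any reduced expression of $w$ by deleting one letter. In particular, if $w=u\cdot v$ and $r$ is not a right descent of $v$, then $wr=u'\cdot v$ with $\ell(u')=\ell(u)-1$.
\item If $y$ is $Q$-minimal and $x\in W_Q$, then $yx=y\cdot x$. Two distinct generators $a,b$ are both right descents of $w$ if and only if $m_{ab}<\infty$ and $w=y\cdot w_{\{a,b\}}$ for some $y$, which is then $\{a,b\}$-minimal.
\item Two elements of $Q$ are conjugate in $W_Q$ if and only if they are joined by a path of odd edges inside $Q$.
\end{itemize}

\subsection{Hecke algebras}\label{sec:Hecke}
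Suppose that $q_s=q_t$ whenever $m_{st}$ is odd. Then $\{T_w:w\in W\}$ is a basis of the Hecke algebra, even if some parameters are zero~\cite[Theorem~7.1]{Humphreys}. Hence the subalgebra generated by $\{T_r:r\in Q\}$ is the Hecke algebra of $(W_Q,Q)$. Let $F_n$ be the span of all $T_w$ with $\ell(w)\le n$, so that $F_iF_j\subseteq F_{i+j}$. A \emph{lift} of $w$ is an element of $T_w+F_{\ell(w)-1}$. The product of a lift of $u$ and a lift of $v$ is a lift of $uv$ whenever $uv=u\cdot v$.

The linear map $T_w\mapsto T_{w^{-1}}$ is an anti-automorphism. It will preserve all our constructions, so each statement below has a \emph{mirror image} in which left and right are interchanged.

\section{Domination and a new presentation}\label{sec:dom}

From now on $\H(\bq)$ is collapse-free. Two generators are of the \emph{same kind} if both lie in $Z$ or both lie in $N$. By~\eqref{eq:mhat}, if $\hm_{st}$ is odd then $s$ and $t$ are of the same kind and $q_s=q_t$. So generators that are conjugate in $\hW$ are of the same kind, and \S\ref{sec:Hecke} applies to the Hecke algebra $\hH$ of $(\hW,S)$ with parameters $\bq$. Definition~\ref{def:dom} gives the following rule for $s\in Z$ and $t,t'\in N$:
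\begin{equation}\label{eq:closure}
\text{if $s$ dominates $t$, $\hm_{st}=2$, $\hm_{tt'}$ is odd, and $\hm_{st'}<\infty$, then $s$ dominates $t'$.}
\end{equation}

Let $s\in Z$ and $t\in N$ with $m_{st}<\infty$. Then $\hm_{st}=2\lfloor m_{st}/2\rfloor$, and the product
\[
P_{st}:=(T_sT_t\cdots)_{\hm_{st}-1}
\]
begins and ends with $T_s$. The braid relation of $\hH$ for this pair reads $T_tP_{st}=P_{st}T_t$. For a dominating pair $J=\{s,t\}$ set
\[
z_J:=(T_t-1)P_{st}=P_{st}(T_t-1)\in\hH,
\]
and let $I$ be the two-sided ideal of $\hH$ generated by all the $z_J$.

\begin{proposition}\label{prop:pres}
There is an algebra isomorphism $\H(\bq)\cong\hH/I$ that matches the generators $T_r$ for all $r\in S$.
\end{proposition}

\begin{proof}
Every pair with $\hm_{st}\ne m_{st}$ is dominating. So the two presentations differ only at the dominating pairs, where the braid relation of $\H(\bq)$ is replaced by
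\begin{equation}\label{eq:absorb}
T_tP=P=PT_t,\qquad P:=P_{st}.
\end{equation}
Assume~\eqref{eq:absorb} and $T_s^2=T_s$. Then all alternating products of $T_s$ and $T_t$ with at least $\hm_{st}$ factors equal $P$, and the braid relation of $\H(\bq)$ follows.

It remains to prove~\eqref{eq:absorb} in $\H(\bq)$. We use induction on the number $k$ in Definition~\ref{def:dom}. The case $k=0$, in which $m:=m_{st}$ is odd, is contained in the proof of~\cite[Lemma~3.3]{Huang}, and we recall the argument. Let $A$ be the common value of the two sides of the braid relation. Then $A=T_tPT_t$ and $T_sA=A=AT_s$. Since $m$ is odd, we get $T_tA=AT_s=A$ and $AT_t=T_sA=A$. As $T_t$ is invertible, $P=A$, and~\eqref{eq:absorb} holds.

Let $k\ge1$ and $t':=t_{k-1}$; we may assume that $t'\ne t$. Then $s$ dominates $t'$ and $P_{st'}=T_s$. By induction $T_{t'}T_s=T_s$, so $T_{t'}P=P$. Moreover $P$ commutes with $T_t$, by the braid relation if $m_{st}$ is even and by the previous paragraph if $m_{st}$ is odd. Hence $T_{t'}T_t^iP=T_t^iP$ for all $i\ge0$. Write $m_{tt'}=2j+1$ and multiply the braid relation for $t$ and $t'$ on the right by $P$. This gives $T_t^{j+1}P=T_t^jP$, and therefore $T_tP=P$.
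\end{proof}

An \emph{occurrence} in $w\in\hW$ is a factorization $w=u\cdot w_J\cdot v$ in which $J$ is a dominating pair. The \emph{relation} of this occurrence is the element $T_uz_JT_v$ of $I$. It is a lift of $w$. We call $w$ \emph{bad} if it has an occurrence, and \emph{good} otherwise. Factors of good elements are good.

\begin{lemma}\label{lem:words}
The elements of $W(\bq)$ and the good elements of $\hW$ have the same sets of reduced expressions.
\end{lemma}

\begin{proof}
The forbidden words are the reduced expressions of the elements $w_J\in\hW$ with $J$ dominating. Call two words equivalent if they are related by braid moves in non-dominating pairs; these moves are the same for $W$ and $\hW$. In either group, a braid move in a dominating pair can only be applied to a word that contains a forbidden word. By the word property, both families in the statement therefore consist of those equivalence classes in which no word contains a forbidden word or two equal adjacent letters.
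\end{proof}

So Theorem~\ref{thm:main} says that the $T_w$ with $w$ good form a basis of $\hH/I$. It is convenient to use the generators
\[
E_r:=\begin{cases}T_r,& r\in Z,\\ T_r-1,& r\in N\end{cases}
\]
of $\hH$. If $J=\{c,d\}$ is a dominating pair, then $w_J$ is central in $\hW_J$, and the two expressions for $z_J$ show that
\begin{equation}\label{eq:z}
z_J=E_c\,T_{cw_Jd}\,E_d
\end{equation}
for either order of $c$ and $d$. Furthermore, for $d,r\in S$ and $v\in\hW$,
\begin{equation}\label{eq:slide}
d\cdot v=v\cdot r\quad\Longrightarrow\quad T_dT_v=T_vT_r\ \text{ and }\ E_dT_v=T_vE_r.
\end{equation}

\section{Good and bad elements}\label{sec:good}

All group elements in this section lie in $\hW$. We study how a good element can become bad when it is extended by a few letters.

\begin{lemma}\label{lem:one}
Let $r\in S$, and suppose that $x$ is good and $x\cdot r$ is bad. For every occurrence $xr=u\cdot w_J\cdot v$ one can write $J=\{c,d\}$ so that
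\[
d\cdot v=v\cdot r\quad\text{and}\quad x=u\cdot(w_Jd)\cdot v.
\]
The relation of this occurrence equals $CE_r$ for a lift $C$ of $x$. If $r\in N$ one can take $C=T_x$.
\end{lemma}

\begin{proof}
Apply the exchange property to a concatenation of reduced expressions of $u$, $w_J$, and $v$. Since $x$ is good, the deleted letter belongs to $w_J$. The resulting word is reduced, so $x=u\cdot(w_Jd)\cdot v$ for some $d\in J$, and hence $dv=vr$. By~\eqref{eq:z} and~\eqref{eq:slide} the relation equals $CE_r$ with $C=T_uE_cT_{cw_Jd}T_v$. If $r\in N$, then $d\in N$ and $c\in Z$, so $E_c=T_c$ and $C=T_x$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $c,r\in S$, and suppose that $c\cdot x\cdot r$ is bad while $cx$ and $xr$ are good. Then $c$ and $r$ are of different kinds. For every occurrence $cxr=u\cdot w_J\cdot v$ one has $J=\{c_1,d\}$ with $c\cdot u=u\cdot c_1$ and $d\cdot v=v\cdot r$, and the relation of the occurrence is $E_cT_xE_r$.
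\end{lemma}

\begin{proof}
Lemma~\ref{lem:one} and its mirror image give $c_1,d\in J$ with $c\cdot u=u\cdot c_1$ and $d\cdot v=v\cdot r$. Thus $x=u(c_1w_Jd)v$. If $c_1=d$, then $x=uw_Jv=cxr$, which is impossible. So $J=\{c_1,d\}$, and a comparison of lengths gives $x=u\cdot(c_1w_Jd)\cdot v$. Since $c$ and $r$ are conjugate to $c_1$ and $d$, they are of different kinds. The last assertion follows from~\eqref{eq:z} and~\eqref{eq:slide}.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $Q=\{a,b\}\subseteq S$ with $2\le m:=\hm_{ab}<\infty$, and let $y$ be $Q$-minimal. Suppose that $y(ab\cdots)_j$ is bad for some $j$ with $0\le j<m$, and take the least such $j$. Then $j\le2$. If $j=2$, then $yb$ is bad, and every occurrence $yab=u\cdot w_J\cdot v$ has $u\ne1$.
\end{lemma}

\begin{proof}
Assume $j\ge2$. Let $r$ be the last letter of $(ab\cdots)_j$ and let $r'$ be the other element of $Q$. The element $x:=y(ab\cdots)_{j-1}$ is good and has the right descent $r'$. Take any occurrence $xr=u\cdot w_J\cdot v$. By Lemma~\ref{lem:one} we have $x=u\cdot g$, where $g:=(w_Jd)\cdot v$ satisfies
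\[
d\cdot g=w_J\cdot v=g\cdot r.
\]
Thus $g$ is a suffix of $xr$. Since $j<m$, the generator $r'$ is not a right descent of $xr$, so it is not a right descent of $g$. The exchange property now gives $xr'=u'\cdot g$ with $\ell(u')=\ell(u)-1$. In particular $u\ne1$.

If $j\ge3$, then $r$ is a right descent of $xr'$ but not of $g$. Hence $xr'r=u''\cdot g$ for some $u''$, and $xr'=u''\cdot g\cdot r=u''\cdot w_J\cdot v$. This is a bad prefix of the good element $x$, a contradiction. So $j=2$. Then $y=xr'=u'\cdot g$ and $r=b$, so $y\cdot b=u'\cdot w_J\cdot v$ is bad.
\end{proof}

The case $j=2$ needs a closer look. We call $y$ a \emph{corner} for the ordered pair $(a,b)$ if $3\le\hm_{ab}<\infty$, $y$ is $\{a,b\}$-minimal, $ya$ is good, and $yab$ is bad. The corner is \emph{minimal} if $cyab$ is good for every left descent $c$ of $y$. If $cyab$ is bad for such a $c$, then $cy$ is again a corner. So every corner has a suffix that is a minimal corner.

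\begin{lemma}\label{lem:corner}
Let $y$ be a minimal corner for $(a,b)$, and let $yab=u\cdot w_J\cdot v$ be an occurrence.

\noindent(i) The element $y$ has exactly one left descent $c$. The generators $c$ and $b$ are of different kinds, and $c\cdot u=u\cdot c_1$ for some $c_1\in J$.

\noindent(ii) The element $u$ has a left descent $c'\ne c$, and $c'\cdot y=y\cdot a$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ranktwo} shows that $u\ne1$ and that $yb$ is bad, so $y\ne1$. For any left descent $c$ of $y$, Lemma~\ref{lem:two} applies to $c\cdot(cya)\cdot b$. It shows that $c=uc_1u^{-1}$, where $c_1$ is the element of $J$ other than $vbv^{-1}$. Hence $c$ is unique, and (i) follows.

Let $c'$ be a left descent of $u$. Then $c'\ne c$, so $c'$ is not a left descent of $y$. It is a left descent of $ya$, because $u$ is a prefix of $ya$ by Lemma~\ref{lem:one}. The exchange property gives $c'ya=y$.
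\end{proof}

The next lemma is the one place in the proof of linear independence where~\eqref{eq:closure} is used. The labels in its proof come from the semidirect product decomposition of a Coxeter group studied by Bonnaf\'e and Dyer~\cite{BD}, and the induction follows Deodhar's factorization of an element that conjugates one generator to another~\cite{Deodhar}. We prove directly the little that we need.

\begin{lemma}\label{lem:odd}
If there is a corner for $(a,b)$ and $\hm_{ab}$ is odd, then $a,b\in Z$.
\end{lemma}

\begin{proof}
No odd edge of $\hW$ joins $Z$ to $N$, so there is a homomorphism $\varphi:\hW\to\hW_N$ that fixes $N$ and sends $Z$ to $1$. For $s\in Z$ let $K(s):=\{t\in N:\hm_{st}=2\}$ and $G_s:=\hW_{K(s)}$. The \emph{labels} of a word $r_1\cdots r_l$ are the pairs
\[
\bigl(r_i,\ G_{r_i}\,\varphi(r_{i+1}\cdots r_l)\bigr)\quad\text{with } r_i\in Z.
\]
A braid move does not change the set of labels. Indeed, the letters outside the move keep their labels. Let $g$ be the image under $\varphi$ of the part of the word after the move. Both before and after the move, the letters inside it contribute
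\begin{itemize}
\item nothing, for a move in two elements of $N$,
\item $(s,G_sg)$ and $(s',G_{s'}g)$, for a move in $s,s'\in Z$,
\item $(s,G_sg)$ and $(s,G_stg)$, for a move in $s\in Z$ and $t\in N$ (these coincide if $\hm_{st}=2$).
\end{itemize}
So we may define the labels of an element of $\hW$ by means of any reduced expression.

\smallskip\noindent\emph{Claim.} Let $c\in S$ and $r\in N$, and suppose that $c\cdot x=x\cdot r$ is good. Then each label of $x$ can be written as $(s,G_sg)$, where $t':=grg^{-1}$ lies in $N$, $\hm_{st'}<\infty$, and $s$ does not dominate $t'$.
\smallskip

We use induction on $\ell(x)$, the case $x=1$ being empty. Let $e$ be a right descent of $x$. Then $e$ and $r$ are distinct right descents of $cx=xr$, so $xr=x_1\cdot w_{\{e,r\}}$. Thus $x=x_1\cdot f$ with $f:=w_{\{e,r\}}r$. The element $r_1:=frf^{-1}$ lies in $\{e,r\}\cap N$, and $c\cdot x_1=x_1\cdot r_1$ is good because it is a prefix of $xr$. So the claim holds for $x_1$ and $r_1$. A label $(s,G_sg_1)$ of $x_1$ gives the label $(s,G_sg_1\varphi(f))$ of $x$, which has the required form since $\varphi(f)r\varphi(f)^{-1}=r_1$. The letters of $f$ have labels only if $e\in Z$, and these are $(e,G_eg)$ with $g\in\{1,r\}$. Here $grg^{-1}=r$ and $\hm_{er}<\infty$, and $e$ does not dominate $r$ because $xr$ is good. This proves the claim.

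Since $\hm_{ab}$ is odd, $a$ and $b$ are of the same kind. Suppose that $a,b\in N$, and let $y$ be a minimal corner for $(a,b)$. By Lemma~\ref{lem:corner}(ii), the claim applies with $x=y$ and $r=a$. On the other hand $yb$ is bad. By Lemma~\ref{lem:one} there are $s\in Z$ and $t\in N$, with $s$ dominating $t$, such that $y$ has a suffix $(st\cdots)_{\hm_{st}-1}\cdot v$ with $tv=vb$. Put $h:=\varphi(v)$ and $\sigma:=hah^{-1}$. As $hbh^{-1}=t$, the product $\sigma t$ has odd order $\hm_{ab}$. Since $(s,G_sh)$ is a label of $y$, the claim shows that $\sigma$ is conjugate under $G_s$ to some $t'\in N$ with $\hm_{st'}<\infty$ that is not dominated by $s$.

Suppose that $\hm_{st}=2$. Then $t$ and $\sigma$ lie in $\hW_{K(s)\cup\{t'\}}$, and they are conjugate there because $\sigma t$ has odd order. Hence a path of odd edges leads from $t$ to $t'$, with all vertices except possibly the last one in $K(s)$. Applying~\eqref{eq:closure} along this path shows that $s$ dominates $t'$, a contradiction.

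Suppose that $\hm_{st}\ge4$. Then $t\notin K(s)$ and $t'\ne t$, so $\sigma\in\hW_{N\setminus\{t\}}$. In this case $(s,G_sth)$ is also a label of $y$, and the same argument gives $t\sigma t\in\hW_{N\setminus\{t\}}$. But $\sigma$ and $t\sigma t$ generate $\langle\sigma,t\rangle$, since $\sigma t$ has odd order. So $t\in\hW_{N\setminus\{t\}}$, again a contradiction.
\end{proof}

\section{The basis}\label{sec:basis}

\subsection{Comparing relations}
We begin by rewriting the braid relations of $\hH$ in terms of the generators $E_r$.

\begin{lemma}\label{lem:dihedral}
Let $Q=\{a,b\}\subseteq S$ with $2\le m:=\hm_{ab}<\infty$. There are lifts $X_a$ of $aw_Q$ and $X_b$ of $bw_Q$ such that $E_aX_a=E_bX_b$. If $m$ is even or $a,b\in Z$, they can be chosen so that $X_a=E_bX$ for a lift $X$ of $baw_Q$.
\end{lemma}

\begin{proof}
Both $(E_aE_b\cdots)_m$ and $(E_bE_a\cdots)_m$ are lifts of $w_Q$ in the Hecke algebra $\hH_Q$ of $\hW_Q$. So there are scalars such that
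\[
(E_aE_b\cdots)_m+\sum_{j=1}^{m-1}\alpha_j(E_aE_b\cdots)_j
=\gamma+(E_bE_a\cdots)_m+\sum_{j=1}^{m-1}\beta_j(E_bE_a\cdots)_j.
\]
Sending $E_a$ and $E_b$ to $0$ defines a homomorphism $\hH_Q\to\FF$, because $a$ and $b$ are of the same kind when $m$ is odd. Thus $\gamma=0$, which gives the first assertion. If $m$ is even or $a,b\in Z$, then fixing $E_a$ and sending $E_b$ to $0$ defines a homomorphism $\hH_Q\to\hH_{\{a\}}$. Thus $\alpha_1=0$, which gives the second.
\end{proof}

We filter the ideal $I$ by the subspaces
\[
I_n:=\sum_{i+\ell(w_J)+j\le n}F_i\,z_J\,F_j,
\]
where $J$ runs over the dominating pairs. Their union is $I$, and $F_iI_nF_j\subseteq I_{i+n+j}$. The following proposition is the main step in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:confluence}
The relations of any two occurrences in $w\in\hW$ are congruent modulo $I_{\ell(w)-1}$.
\end{proposition}

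\begin{proof}
We use induction on $n=\ell(w)$. The element $w_J$ has only one occurrence, so we may assume that $w$ is not of this form.

For a bad element $x$ of length less than $n$, let $[x]\in I_{\ell(x)}/I_{\ell(x)-1}$ be the common class of its relations. Given a product $u\cdot x\cdot v$, let $u[x]v\in I_{\ell(uxv)}/I_{\ell(uxv)-1}$ be the class of $U\zeta V$, where $\zeta$ represents $[x]$ and $U,V$ are lifts of $u,v$. This class does not depend on the choices, and it equals $[uxv]$ if $\ell(uxv)<n$. We must show that $u[w_J]v$ is the same for all occurrences in $w$. Put
\[
R_r:=[wr]r\quad\text{and}\quad L_c:=c[cw]
\]
for each right descent $r$ of $w$ with $wr$ bad, and each left descent $c$ of $w$ with $cw$ bad. If $w=u\cdot x\cdot v$ with $x$ bad, then by induction
\begin{equation}\label{eq:RL}
u[x]v=R_r\ \text{ for every right descent $r$ of $v$},\qquad
u[x]v=L_c\ \text{ for every left descent $c$ of $u$}.
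\end{equation}

A \emph{right fork} is a set $Q=\{a,b\}$ of two right descents of $w$ such that $wa$ and $wb$ are bad. It is \emph{resolved} if $R_a=R_b$. Left forks are defined symmetrically. Our first aim is to resolve all forks. Write $w=y\cdot w_Q$. If $y$ is bad, then $R_a=[y]w_Q=R_b$. If $y$ is good, then by Lemma~\ref{lem:ranktwo} the fork has one of the following two types, after possibly interchanging $a$ and $b$.
\begin{itemize}
\item[(A)] Both $ya$ and $yb$ are bad. The classes to be compared are $[ya](aw_Q)$ and $[yb](bw_Q)$.
\item[(B)] The element $y$ is a corner for $(a,b)$, and $yb$ is bad. The classes to be compared are $[yab](baw_Q)$ and $[yb](bw_Q)$. We call $b$ the \emph{active letter}; it is the only $r\in Q$ for which $yr$ is bad.
\end{itemize}
Call a lift $C$ of $y$ \emph{suitable} if $CE_b$ represents $[yb]$ and, in addition, $CE_a$ represents $[ya]$ in type (A), or $CT_aE_b$ represents $[yab]$ in type (B). A fork with a suitable lift is resolved, because the element $CE_aX_a=CE_bX_b$ given by Lemma~\ref{lem:dihedral} represents both classes. In type (A) this is clear. In type (B), Lemma~\ref{lem:odd} allows us to take $X_a=E_bX$, and $CE_aE_b$ represents $[yab]$ since it differs from $CT_aE_b$ by a multiple of $CE_b\in I_{\ell(y)+1}$.

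Each step below is proved for all $w$ of length $n$, so its mirror image is available in the later steps.

\medskip\noindent\textbf{Step 1.} \emph{Forks of type \textup{(A)} with $a,b\in N$ and forks of type \textup{(B)} with active letter in $N$ are resolved.}

By Lemma~\ref{lem:one}, the lift $T_y$ is suitable.

\medskip\noindent\textbf{Step 2.} \emph{If $w=y\cdot w_Q$ for a dominating pair $Q=\{a,b\}$, and $ya$ is bad, then $y[w_Q]=[ya](aw_Q)$.}

There is a lift $C$ of $y$ such that $CE_a$ represents $[ya]$. If $y$ is good this is Lemma~\ref{lem:one}, and if $y$ is bad we take the relation of an occurrence in $y$. By~\eqref{eq:z}, the element $Cz_Q=(CE_a)(T_{aw_Qb}E_b)$ represents both classes.

\medskip\noindent\textbf{Step 3.} \emph{All forks of type \textup{(A)} are resolved.}

Since $ya$ is bad, $y\ne1$. Let $c$ be a left descent of $y$. If $cya$ and $cyb$ are both bad, then both classes equal $L_c$ by~\eqref{eq:RL}. If they are both good, then $E_cT_{cy}$ is suitable by Lemma~\ref{lem:two}. So we may assume that exactly one of them is good, for every left descent of $y$. Fix $c$, and assume by symmetry that $cya$ is good and $cyb$ is bad. Then
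\[
[yb](bw_Q)=L_c.
\]
Choose an occurrence $ya=u\cdot w_J\cdot v$. Lemma~\ref{lem:two} gives $J=\{c_1,d\}$ with $c\cdot u=u\cdot c_1$ and $d\cdot v=v\cdot a$.

\smallskip\emph{Case $u\ne1$.} Let $c'$ be a left descent of $u$. Then $c'\ne c$, and $c'$ is a left descent of $y=u\cdot(w_Jd)\cdot v$. The element $c'ya$ is bad, so $c'yb$ is good. Put $P:=\{c,c'\}$ and write $y=w_P\cdot x$. Let $e$ and $f$ be the last letters of $c'w_P$ and $cw_P$, so that $P=\{e,f\}$.

The element $xa$ has no left descent in $P$. We know that $(c'w_P)\cdot xa$ is bad, while $fxa$ is good as a suffix of $cya$. The mirror image of Lemma~\ref{lem:ranktwo} then shows that $exa$ is bad. Since $ex$ and $xa$ are good, Lemma~\ref{lem:two} shows that $E_eT_xE_a$ represents $[exa]$. In the same way $fxb$ is bad and $E_fT_xE_b$ represents $[fxb]$. By the mirror image of Lemma~\ref{lem:dihedral}, there are lifts $Y_e$ of $w_Pe$ and $Y_f$ of $w_Pf$ with $Y_eE_e=Y_fE_f$. Then
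\[
C:=Y_eE_eT_x=Y_fE_fT_x
\]
is a suitable lift of $y$.

\smallskip\emph{Case $u=1$.} Now $J=\{c,d\}$ and $w=w_J\cdot x$, where $x:=v\cdot(aw_Q)$. We have $[ya](aw_Q)=[w_J]x$, so we need $[w_J]x=L_c$. If $dx$ is bad, then the mirror image of Step~2 and~\eqref{eq:RL} give $[w_J]x=(w_Jd)[dx]=L_c$.

Assume that $dx$ is good. Since $cw=(cw_J)\cdot x$ is bad and $cw_J$ ends with $d$, we have $\hm_{cd}\ge4$, and the mirror image of Lemma~\ref{lem:ranktwo} shows that $cdx$ and $cx$ are bad. Thus $J$ is a left fork of type (B) with active letter $c$. If $c\in N$, the mirror images of Steps~2 and~1 give
\[
[w_J]x=(w_Jc)[cx]=L_d=L_c.
\]
Finally let $c\in Z$. Then $d\in N$, and so $a\in N$. The element $cv$ is a suffix of $y=(w_Jd)\cdot v$, so it is good and $Q$-minimal. The element $cva=cdv$ is a suffix of $cya=(cw_J)\cdot v$, so it is good too. Since $cx=cv\cdot(aw_Q)$ is bad, Lemma~\ref{lem:ranktwo} with $a$ and $b$ interchanged shows that $cvb$ is bad. But $vb$ is a prefix of the good element $x$. Lemma~\ref{lem:two}, applied to $c\cdot v\cdot b$, gives $b\in N$. Hence $Q$ is resolved by Step~1.

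\medskip\noindent\textbf{Step 4.} \emph{All forks of type \textup{(B)} are resolved.}

By Step~1 we may assume that $b\in Z$. If the corner $y$ is not minimal, then $cy$ is a corner for some left descent $c$ of $y$. In that case $cyab$ and $cyb$ are bad, and both classes equal $L_c$.

Let $y$ be minimal. Choose an occurrence $yab=u\cdot w_J\cdot v$, and let $c,c_1,c'$ be as in Lemma~\ref{lem:corner}. Note that $c\in N$. If $cyb$ is good, then Lemma~\ref{lem:two} applies to both $c\cdot(cy)\cdot b$ and $c\cdot(cya)\cdot b$, and it shows that $E_cT_{cy}$ is suitable. If $cyb$ is bad, then~\eqref{eq:RL} gives
\[
[yb](bw_Q)=L_c\quad\text{and}\quad[yab](baw_Q)=L_{c'}.
\]
So it suffices to resolve the left fork $P:=\{c,c'\}$. Write $w=w_P\cdot x$, and put $e:=w_Pcw_P\in P\cap N$, so that $w=(cw_P)\cdot e\cdot x$. The element $c\cdot u=u\cdot c_1$ has both $c$ and $c'$ as left descents. Hence $u=(cw_P)\cdot u_1$ for some $u_1$, and
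\[
ex=u_1\cdot w_J\cdot v\cdot(baw_Q)
\]
is bad. Consequently either $x$ is bad, or $P$ has type (A), or $P$ has type (B) with active letter $e\in N$. In the first case $L_c=w_P[x]=L_{c'}$. In the other two cases $P$ is resolved by the mirror images of Steps~3 and~1.

\medskip\noindent\textbf{Step 5.} \emph{Conclusion.}

All the classes $R_r$ are now known to be equal. By~\eqref{eq:RL}, every occurrence $w=u\cdot w_J\cdot v$ with $v\ne1$ has this common class. Consider an occurrence of the form $w=y\cdot w_Q$, with $Q=\{a,b\}$. If $wa$ or $wb$ is bad, then $ya$ or $yb$ is bad by Lemma~\ref{lem:ranktwo}. Step~2 and~\eqref{eq:RL} then show that this occurrence has the common class as well.

If $wa$ and $wb$ are both good, let $w=u\cdot w_J\cdot v$ be any occurrence. Lemma~\ref{lem:one} gives $J=\{a',b'\}$ with $a'\cdot v=v\cdot a$ and $b'\cdot v=v\cdot b$. Hence $y=u\cdot v$, and $z_JT_v=T_vz_Q$ by~\eqref{eq:slide}. So in this case every occurrence in $w$ has the relation $T_yz_Q$.
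\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each bad $w\in\hW$ let $\zeta_w$ be the relation of one occurrence in $w$. Let $V_n\subseteq I_n$ be the span of all $\zeta_w$ with $\ell(w)\le n$. We prove $I_n=V_n$ by induction on $n$. Both spaces are zero for $n\le1$.

The space $I_n$ is spanned by the elements $z_J=\zeta_{w_J}$ with $\ell(w_J)\le n$, together with $I_{n-1}T_r$ and $T_rI_{n-1}$ for all $r\in S$. By induction and symmetry, it is enough to show that $\zeta_wT_r\in V_n$ when $w$ is bad of length $n-1$. There are three cases.
\begin{itemize}
\item If $\ell(wr)=n$, then $\zeta_wT_r$ is the relation of an occurrence in $wr$. By Proposition~\ref{prop:confluence} it lies in $\zeta_{wr}+I_{n-1}\subseteq V_n$.
\item If $\ell(wr)=n-2$ and $wr$ is bad, then $\zeta_w\in\zeta_{wr}T_r+I_{n-2}$ by Proposition~\ref{prop:confluence}. Since $T_r^2\in F_1$, we get $\zeta_wT_r\in I_{n-1}=V_{n-1}$.
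\item If $\ell(wr)=n-2$ and $wr$ is good, write $\zeta_w=T_uz_JT_v$. Lemma~\ref{lem:one} gives $T_vT_r=T_dT_v$ for some $d\in J$. As $E_dT_d\in\FF E_d$, equation~\eqref{eq:z} shows that $\zeta_wT_r\in\FF\zeta_w$.
\end{itemize}
Thus the elements $\zeta_w$ span $I$. Since $\zeta_w$ is a lift of $w$, the set $\{\zeta_w:w\text{ bad}\}\cup\{T_w:w\text{ good}\}$ is a basis of $\hH$. So the $T_w$ with $w$ good form a basis of $\hH/I$, and the theorem follows from Proposition~\ref{prop:pres} and Lemma~\ref{lem:words}.
\end{proof}

\subsection{Consequences and examples}
For $R\subseteq S$ there is a natural map $\H_R(\bq)\to\H_S(\bq)$. Huang gave a sufficient condition for it to be injective~\cite[Proposition~3.1]{Huang}. We can now give the exact condition.

\begin{corollary}
Let $\H_S(\bq)$ be collapse-free and let $R\subseteq S$. The image of $\H_R(\bq)\to\H_S(\bq)$ has the basis $\{T_w:w\in W(\bq)\cap W_R\}$. The map is injective if and only if every dominating pair of $(W,S)$ contained in $R$ is also a dominating pair of $(W_R,R)$.
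\end{corollary}

\begin{proof}
The relation of an occurrence in $w\in\hW_R$ involves only generators from $R$. Hence the given set spans the image, and it is independent by Theorem~\ref{thm:main}. If the two systems have the same dominating pairs inside $R$, then the map sends the basis of $\H_R(\bq)$ bijectively onto this set. Otherwise there are $s,t\in R$ such that $s$ dominates $t$ in $(W,S)$ but not in $(W_R,R)$. Then $P_{st}$ and $P_{st}T_t$ are distinct basis elements of $\H_R(\bq)$ with the same image.
\end{proof}

\begin{example}\label{ex:rook}
Let $(W,S)$ be of type $H_n$ with $n\ge2$, so that its diagram is a path on $n$ vertices with weights $5,3,\ldots,3$. Let $\bq=(0,q,\ldots,q)$ or $\bq=(q,0,\ldots,0)$ with $q\ne0$. Then $\hW$ has type $B_n$, and the first two vertices form the only dominating pair. For $\FF=\mathbb C$ and $\bq=(0,1,\ldots,1)$, Proposition~\ref{prop:pres} gives a known presentation of the algebra of the rook monoid; see~\cite[\S1]{HR}. By Theorem~\ref{thm:main}, in all these cases
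\[
\dim\H(\bq)=\sum_{k=0}^n\binom nk^2k!,
\]
although $W$ is infinite for $n\ge5$. For $H_3$, the dimensions of all collapse-free algebras with $Z\ne\emptyset\ne N$ are as follows, where $q,q'\ne0$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\bq$ & $(0,q,q)$ & $(q,0,0)$ & $(0,0,q)$ & $(q,q,0)$ & $(0,q,0)$ & $(q,0,q')$\\
\hline
$\dim\H(\bq)$ & 34 & 34 & 12 & 11 & 9 & 9\\
\hline
\end{tabular}
\end{center}
\end{example}

\section{The finite dimensional case}\label{sec:finite}

Theorem~\ref{thm:main} turns finite dimensionality into a question about reduced expressions. Questions of the same type were answered for fully commutative elements in~\cite{Fan,Graham,Stembridge}, and for elements avoiding all sufficiently long braids by Bhattacharya and Khare~\cite{BK}. The use of periodic words below is standard in that setting.

In this section all diagrams refer to $(\hW,S)$. Call $K\subseteq S$ \emph{small} if $\hW_K$ has only finitely many good elements. Subsets of small sets are small. Since factors of good elements are good, a set is small if and only if its connected components are. By Theorem~\ref{thm:main} and Lemma~\ref{lem:words}, $\H(\bq)$ is finite dimensional if and only if $S$ is small.

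\begin{lemma}\label{lem:path}
A small connected set $K$ that meets both $Z$ and $N$ is a mixed path.
\end{lemma}

\begin{proof}
There is an edge in $K$ between some $s\in Z$ and some $t\in N$, and its weight is at least $4$. If a walk in the diagram spells a word that admits no braid move, then this word is the only reduced expression of a good element. There are arbitrarily long such walks along an edge of infinite weight, around a cycle, and back and forth along a path whose two distinct end edges have weight at least $4$. So $K$ is a tree, $\hm_{st}$ is finite, and all other edges have weight $3$. In particular, removing the edge $\{s,t\}$ leaves the two trees $K\cap Z$ and $K\cap N$.

Suppose that $K\cap Z$ is not a path with end vertex $s$. Then it contains a path $s=r_1,\ldots,r_l$, with $l\ge1$, such that $r_l$ has two further neighbors $e,f\in Z$. The only braid moves that can ever be applied to
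\[
(t\,r_1\cdots r_l\,e\,f\,r_l\cdots r_1)^j
\]
are interchanges of $e$ and $f$. As $\{e,f\}$ is not dominating, this word is a reduced expression of a good element for every $j$, a contradiction. The same argument applies to $K\cap N$.
\end{proof}

\begin{lemma}\label{lem:core}
A mixed path is small if and only if its core is small. The core contains no dominating pair other than possibly $\{s_1,t_1\}$.
\end{lemma}

\begin{proof}
Let $K$ be the path~\eqref{eq:path}, and suppose that $s_i$ dominates $t_1$ for some $i\ge2$. Write a good element of $\hW_K$ as
\[
x=x_0\cdot t_1\cdot x_1\cdot t_1\cdots t_1\cdot x_l
\]
with all $x_j$ in the finite group $\hW_{K\setminus\{t_1\}}$. Every element of the symmetric group $\langle s_1,\ldots,s_p\rangle$ has a reduced expression in which $s_1$ appears at most once. So $x_j=u_j\cdot x'_j\cdot v_j$ with $u_j,v_j\in\langle s_2,\ldots,s_p\rangle$ and $x'_j\in\langle s_1,t_2,\ldots,t_n\rangle$. All letters of $u_j$ and $v_j$ commute with $t_1$. Hence for $0<j<l$ none of them is $s_i$, since otherwise $s_it_1$ would be a factor of $x$. For $l\ge1$, the part of $x$ between $x_0$ and $x_l$ is therefore a good element of $\hW_{K\setminus\{s_i\}}$. As $\langle s_{i+1},\ldots,s_p\rangle$ is finite, $K$ is small if and only if $K\setminus\{s_i,\ldots,s_p\}$ is small. The other arm of the path is treated in the same way, which proves the first assertion.

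If $s_i$ with $i\ge2$ dominates some $t_j$, then it dominates $t_1$ by~\eqref{eq:closure}. The second assertion now follows from the definition of the core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A set of finite type is small. A subset of $Z$ or of $N$ contains no dominating pair, so it is small only if it is of finite type. By Lemmas~\ref{lem:path} and~\ref{lem:core}, it remains to show that a core of infinite type is not small. By the classification of finite Coxeter groups, such a core contains one of the diagrams
\[
\xymatrix @C=18pt{ a \ar@{-}[r]^{2k} & b \ar@{-}[r] & c }\quad(k\ge3)
\qquad\text{or}\qquad
\xymatrix @C=18pt{ a \ar@{-}[r] & b \ar@{-}[r]^{4} & c_1 \ar@{-}[r] & c_2 \ar@{-}[r] & c_3, }
\]
and only the marked edge can be a dominating pair.

In the first diagram, the only braid moves that can ever be applied to $(babac)^j$ are interchanges of $a$ and $c$. So these words are reduced expressions of infinitely many good elements.

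In the second diagram, let $c_i$ act on $\{1,2,3,4\}$ as the transposition $(i,i+1)$, and let $a$ and $b$ act trivially. The \emph{shadow} of a word is obtained by keeping each $a$, replacing each $b$ with the number $g(1)$, where $g$ is the product of the preceding letters, and erasing all $c_i$. Let $\mathcal X_j$ be the set of all words with a shadow of the form $B_1aB_2a\cdots B_ja$, where $B_i\in\{12,21\}$ for odd $i$ and $B_i\in\{34,43\}$ for even $i$. This set is nonempty, and none of its words contains $aa$, $bb$, $aba$, or $bab$.

The move $bc_1bc_1\leftrightarrow c_1bc_1b$ reverses one block $B_i$, and the other available braid moves do not change the shadow. So $\mathcal X_j$ is closed under braid moves. It is also closed under deleting $c_ic_i$. Finally it is closed under replacing $bc_1bc_1$ with $bc_1b$, because this applies one of the transpositions $(1,2)$ and $(3,4)$ to all later numbers in the shadow. By the word property, a shortest word in $\mathcal X_j$ is therefore a reduced expression of a good element. Its length is at least $3j$, so there are infinitely many good elements.
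\end{proof}

\section{Questions and Remarks}\label{sec:future}

\subsection{Multiplication}
Let $x\in\hW$ be good and $r\in S$. If $xr$ is good, then $T_xT_r$ is given by the usual rule in a Hecke algebra. If $xr$ is bad and $r\in N$, then $T_xT_r=T_x$ in $\H(\bq)$ by Lemma~\ref{lem:one}. If $xr$ is bad and $r\in Z$, then $T_xT_r=T_uP_{st}T_v$ for any occurrence $xr=u\cdot w_{\{s,t\}}\cdot v$. The last product has fewer letters, so these rules compute all structure constants recursively. Is there a closed formula in the last case?

\subsection{Minimum dimension}
For a simply laced bipartite diagram, \cite[Conjecture~5.2]{Huang} predicts that the least dimension of a collapse-free $\H(\bq)$ is the number of independent sets of the diagram. This holds in type $A$~\cite[Theorem~5.4]{Huang}, but the simply laced basis already shows that it fails in type $D_5$. Give the parameter $0$ to the three leaves and the parameter $1$ to the two inner vertices. Each leaf dominates both inner vertices, so the dimension is $3!+(2^3-1)=13$, whereas the diagram has $14$ independent sets. Which sets $Z$ minimize $|W(\bq)|$ for a given Coxeter system?

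\subsection{Representations}
The simple and projective indecomposable modules of $\H(\bq)$ are constructed in~\cite{Huang2} for finite simply laced systems with complex parameters that are not roots of unity. It would be interesting to describe them for all the algebras of Theorem~\ref{thm:finite}. By Example~\ref{ex:rook}, such a description would include the representations of the rook monoids.

\end{document}
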